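\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,natbib}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Speed, fluctuations and stall force of a Brownian ratchet\\ with interacting molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In a translocation ratchet, a protein diffuses through a nanopore and bound molecules keep it from sliding back. We study this mechanism for molecules which have positive length, interact with each other, and bind and dissociate at finite rates. The rates may depend on the distance to the pore, the molecules may pull, and the protein moves against a load $f$. For all parameter values and all initial configurations we prove exponential convergence to a steady state, a Law of Large Numbers and a functional Central Limit Theorem. Speed and variance are analytic in $f$. Under detailed balance, the ratchet stalls exactly when $f$ equals the pressure $p$ of the gas of bound molecules. Its speed is then at most $|p-f|/2$, whatever the pulling potential, and a passive ratchet attains this bound in the limit of fast kinetics.
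\end{abstract}

\section{Introduction}

\citet{SPO} and \citet{POO} proposed that proteins cross membranes by rectified diffusion. The protein moves through a pore by thermal fluctuations, and molecules which bind to it on the \emph{in}-side are too large to pass back. The basic quantitative questions are how fast such a ratchet moves and which load stops it. One would also like to know whether molecules which pull on the protein do better than molecules which only trap it; see \citet{Elston}.

Answers are mostly available in two limiting regimes. In the first, binding is irreversible. \citet{BF} and \citet{DP} proved a Law of Large Numbers and a Central Limit Theorem in this regime, the latter for point-like molecules and a continuum of binding sites; \citet{DG} added a drift. For molecules of positive length, \citet{DCA} computed the speed on a lattice, and \citet{KM} computed speed and variance on the lattice and in the continuum. In the second regime, binding and dissociation are infinitely fast. The molecules are then replaced by an effective force derived from their equilibrium partition function \citep{Zandi,AM}.

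Much less is known in between. For point-like molecules with a finite dissociation rate, \citet{DKP} showed that $X_t/t$ is asymptotically bounded away from $0$ and $\infty$, where $X_t$ is the translocated length. They obtained a Law of Large Numbers for an approximating model. For molecules of positive length, \citet{DCA} predicted that dissociation leads to a stall force. We know of no proof that the speed even exists in this case. The difficulty is that the renewal structure of the irreversible ratchet is lost. A molecule left behind becomes relevant again when those in front of it dissociate. Moreover, molecules compete for space, so that information travels along the protein and can catch up with a slowly moving pore.

In the present paper we treat the regime of finite rates, with no smallness assumption on any parameter. Instead of renewal times we use the relative entropy with respect to the equilibrium gas of bound molecules. The pore produces entropy at a bounded rate, while binding and dissociation remove a fixed fraction of it per unit time.

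Section~\ref{sec:model} contains the model and our three theorems, which are discussed in Section~\ref{sec:appl}. Sections~\ref{sec:graph}, \ref{sec:gibbs} and \ref{sec:steady} supply the tools, as outlined in Remark~\ref{rem:steps}. The theorems are proved in Section~\ref{sec:proof}.

\section{Model and Results}\label{sec:model}

Our assumptions are: (i) the protein is infinitely long and has a continuum of binding sites; (ii) it diffuses against a constant load and is reflected at bound molecules; (iii) molecules have length $\ell>0$, cannot overlap, and interact over a finite range; (iv) they bind and dissociate at positive finite rates; (v) near the pore, the rates may be altered and the molecules may exert a force. We use units in which $k_BT=1$ and the free protein is a standard Brownian motion. A load $f\in\R$ then produces the drift $-f/2$.

Let $X_t$ be the position of the pore along the protein, with $X_0=0$. Let $\eta_t\subset(-\infty,X_t]$ be the set of bound molecules, where a molecule at $x$ covers $[x-\ell,x]$. The reflection point is $R_t=\sup\eta_t$. The configuration seen from the pore, $\xi_t=X_t-\eta_t$, takes values in
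\[
\Omega=\{\xi\subset[0,\infty): |y-y'|\ge\ell\text{ for distinct }y,y'\in\xi\}.
\]
We write $Z(\xi)=\inf\xi$ and $Z_t=Z(\xi_t)=X_t-R_t$.

Fix $\gamma,\delta>0$, $r\ge\ell$ and $K\ge1$. The model has three further ingredients, all measurable.
\begin{itemize}
\item An even pair potential $\phi$, which is $+\infty$ on $(-\ell,\ell)$, bounded elsewhere, and zero outside $(-r,r)$. We set $E(y,\xi)=\sum_{y'\in\xi}\phi(y-y')$.
\item Kinetic factors $\alpha(y,\xi),\beta(y,\xi)\in[K^{-1},K]$, which depend on $\xi$ only through $\xi\cap[y-r,y+r]$ and coincide for $y\ge r$.
\item A bounded pulling drift $b(\xi)$, which depends only on $\xi\cap[0,r]$ and satisfies $|b(\xi+x)-b(\xi)|\le Kx$ for $x\ge0$.
\end{itemize}

\begin{definition}[The interacting ratchet]
A molecule binds at distance $y>0$ from the pore at rate $\gamma\alpha(y,\xi_t)e^{-E(y,\xi_t)}\,dy$. The molecule at distance $y\in\xi_t$ dissociates at rate $\delta\beta(y,\xi_t\setminus y)$. The position of the pore solves
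\begin{equation}\label{eq:sde}
dX_t=dB_t+\big(b(\xi_t)-f/2\big)\,dt+dL_t,\qquad X_t\ge R_t,
\end{equation}
where $B$ is a Brownian motion and $L$ is continuous, non-decreasing and grows only when $X_t=R_t$. We write $\Pr_\xi$ for the law given $\xi_0=\xi$, and $P_t$ for the semigroup of $(\xi_t)_{t\ge0}$.
\end{definition}

\begin{theorem}[Steady state and Law of Large Numbers]\label{T1}
The process $(\xi_t)_{t\ge0}$ has a unique invariant distribution $\pi$. There are $c,C>0$ such that
\begin{equation}\label{eq:erg}
\sup_{\xi\in\Omega}|P_tF(\xi)-\pi(F)|\le C(1+n)e^{-ct}
\end{equation}
for all $n,t\ge0$ and all measurable $F:\Omega\to[-1,1]$ depending only on $\xi\cap[0,n]$. There is a constant $v=v(f)$ such that $X_t/t\to v$ almost surely, for every initial configuration.
\end{theorem}

\begin{theorem}[Central Limit Theorem and dependence on the load]\label{T2}
There is $\sigma=\sigma(f)>0$ such that, for every initial configuration,
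\[
\Big(\frac{X_{nt}-vnt}{\sigma\sqrt n}\Big)_{t\ge0}
\]
converges in distribution to standard Brownian motion as $n\to\infty$. The functions $v$ and $\sigma^2$ are real analytic on $\R$. The speed is positive for all sufficiently negative $f$ and negative for all sufficiently large $f$. In particular, the set of stall forces $\{f:v(f)=0\}$ is finite and non-empty.
\end{theorem}

These two theorems allow the pore to consume fuel. If the only source of free energy is binding itself, we can say much more. The ratchet satisfies \emph{detailed balance} if there is a pulling potential $u\in C^2([0,\infty))$, vanishing on $[r,\infty)$, such that
\begin{equation}\label{eq:db}
b(\xi)=-\frac12\sum_{y\in\xi}u'(y),\qquad \alpha(y,\xi)=e^{-u(y)}\beta(y,\xi).
\end{equation}
We call it \emph{passive} if \eqref{eq:db} holds with $u=0$. With $z=\gamma/\delta$, the \emph{pressure} of the bound molecules is
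\[
p=\lim_{n\to\infty}\frac1n\log\Xi_n,\qquad
\Xi_n=\sum_{k\ge0}\frac{z^k}{k!}\int_{[0,n)^k}e^{-\sum_{i<j}\phi(y_i-y_j)}\,dy .
\]
The limit exists in $(0,\infty)$. For hard rods, i.e.\ for $\phi=0$ outside $(-\ell,\ell)$, it is the solution of $pe^{p\ell}=z$; see Lemma~\ref{l:exp}.

\begin{theorem}[Stall force and speed limit]\label{T3}
Assume detailed balance.
\begin{enumerate}
\item[(a)] The speed $v(f)$ is positive for $f<p$, zero for $f=p$ and negative for $f>p$.
\item[(b)] The Einstein relation $v'(p)=-\sigma^2(p)/2$ holds.
\item[(c)] $|v(f)|\le|p-f|/2$ for all $f$.
\item[(d)] Let the ratchet be passive, and let $v_\kappa$ be its speed when $(\gamma,\delta)$ is replaced by $(\kappa\gamma,\kappa\delta)$. Then $v_\kappa(f)\to(p-f)/2$ as $\kappa\to\infty$, for all $f$.
\end{enumerate}
\end{theorem}

\begin{remark}[Main steps in the proofs]\label{rem:steps}
First (Section~\ref{sec:graph}), a graphical construction gives moment bounds and a finite speed of propagation. It also shows that, on finite time intervals, the law of any ratchet is equivalent to that of a passive ratchet with load $p$.

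Second (Section~\ref{sec:gibbs}), we study the Gibbs measure $\mu$ of the molecules on the half-line. We show that relative entropy with respect to $\mu$ is bounded by a sum of contributions from small cells, at every activity $z$.

Third (Section~\ref{sec:steady}), we deduce that relative entropy is a Lyapunov function for the law of $\xi_t$. This yields a spectral gap in the space $L\log L(\mu)$. A smoothing argument extends the convergence to all initial configurations.

Theorems~\ref{T1} and \ref{T2} then follow from a martingale decomposition and analytic perturbation theory. Theorem~\ref{T3} uses time reversal in addition.
\end{remark}

\section{Applications in biology and related work}\label{sec:appl}

\begin{remark}[Relation to published ratchet models]
\citet[Remark 3.1]{DP} suggest three extensions of their ratchet: dissociation, motion against a force, and binding rates which depend on the distance to the pore. Our model combines all three and drops their assumption that molecules are infinitely small. With hard rods, $\alpha=\beta=1$ and $b=0$, it is the continuum model of \citet{KM} with dissociation added. Theorem~\ref{T3}(a) shows that the stall force predicted by \citet{DCA} exists in this model and is unique. The idea that the force of a ratchet is the derivative of the log-partition function of its molecules is due to \citet{Zandi} and \citet{AM}, who derive it for molecules in instantaneous equilibrium. Part (d) proves the resulting formula for the speed as a limit. Part (a) shows that the stall force it predicts is exact at all rates.

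We do not cover $\ell=0$, $\delta=0$, binding rates which vanish or have atoms, or rates which depend on the amino acid sequence. We also do not obtain a closed formula for $v$ at finite rates.
\end{remark}

\begin{remark}[Pulling versus trapping]
Under detailed balance, the stall force depends on neither the pulling potential $u$ nor the kinetic factor $\beta$. For hard rods it is $W(\gamma\ell/\delta)/\ell$, where $W$ is Lambert's function. So it grows linearly in the concentration of molecules when this is small, and logarithmically when it is large. A measurement of the stall force therefore cannot separate pulling from trapping. Within our class of models, a stall force different from $p$ shows that detailed balance is broken, for instance by ATP hydrolysis at the pore.

By (c) and (d), for $f<p$ the supremum of the speed over all pulling potentials and all kinetics is $(p-f)/2$, and passive ratchets already approach it. Pulling may make up for slow kinetics, but it cannot outrun a fast passive ratchet with the same $z$ and $\phi$.
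\end{remark}

\begin{remark}[Related methods]
Tracers in environments with a spectral gap were analysed under a smallness condition on the perturbation by \citet{KO} and \citet{ABF}. Here the perturbation is of arbitrary size, and the pore also acts on its environment.

Several of our tools are borrowed. The two-block inequality and the recursion in Section~\ref{sec:gibbs} follow \citet{Cesi} and \citet{DPP}; see also \citet{CP} and, for spectral gaps of continuum gases, \citet{BCC}. Bounding the entropy of a steady state by balancing production and dissipation is a known device; see e.g.\ \citet{GJMM}. The weighted norm in Proposition~\ref{p:gap} is modelled on \citet{HM}, and our use of tilted operators on \citet{HH}. Identity \eqref{eq:GC} is a fluctuation symmetry in the sense of \citet{LS}.
\end{remark}

\section{Graphical construction and some applications}\label{sec:graph}

Throughout, $c$ and $C$ denote positive constants which may change from line to line. They may depend on the parameters of the model, but not on time, the initial configuration or the truncation level $n$.

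\subsection{The construction}

Each molecule interacts with at most $2r/\ell$ others, so $e^{-E}\le C$ and all rates are bounded. Fix a sufficiently large $\lambda$. Let $\NN^+,\NN^-$ be Poisson processes of intensity $\lambda$ on $[0,\infty)\times\R\times[0,1]$, independent of each other and of $B$.
\begin{itemize}
\item A point $(t,x,\chi)\in\NN^+$ with $y=X_t-x>0$ adds a molecule at $x$ if $\lambda\chi\le\gamma\alpha(y,\xi_{t-})e^{-E(y,\xi_{t-})}$.
\item A point $(t,x,\chi)\in\NN^-$ acts on the molecule in $[x,x+\ell)$, if there is one. It removes this molecule if $\lambda\ell\chi\le\delta\beta(y,\xi_{t-}\setminus y)$, where $y$ is its distance to the pore.
\end{itemize}
Thus the effect of a point depends only on $X_t$ and on the molecules within distance $2r$, and it takes place within distance $r$.

For each $T$ there are almost surely infinitely many disjoint intervals of length $6r$ in $(-\infty,0)$ which receive no point up to time $T$. Since $X_t\ge B_t-Ct$, the pore stays away from all but finitely many of them. To the right of a distant one, the process can be built one event at a time. Between events, \eqref{eq:sde} is a reflected equation with Lipschitz drift and has a unique strong solution. The proof of Lemma~\ref{l:mom} below, applied up to the exit time of $X$ from a bounded interval, rules out explosion. Given $X$, each piece between two further such intervals is built from finitely many points. This defines the ratchet.

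By a \emph{truncation at level} $n\ge3r$ we mean a process built from the same $B$ and $\NN^\pm$ which obeys the above rules at distances less than $n$ from the pore. At larger distances, events may be suppressed and the configuration may be resampled at the times of an independent Poisson clock. The ratchet itself is a truncation at every level.

\subsection{Moments and speed of propagation}

Fix a smooth convex $G:[0,\infty)\to[0,\infty)$ which vanishes exactly on $[\ell,\infty)$, with $G'=-1$ on $[0,\ell/4]$ and $G'>-1$ on $(\ell/4,\infty)$. Put $G(\infty)=0$ and, with $Z=Z(\xi)$,
\begin{equation}\label{eq:w}
w(\xi)=\Big(b(\xi)-\frac f2\Big)\big(1+G'(Z)\big)+\frac{G''(Z)}2
+\gamma\int_0^\ell\alpha(y,\xi)e^{-E(y,\xi)}G(y)\,dy-\delta\beta(Z,\xi\setminus Z)G(Z).
\end{equation}
This function is bounded and depends only on $\xi\cap[0,2r]$.

\begin{lemma}\label{l:mom}
For the ratchet and all its truncations,
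\[
M^0_t=X_t+G(Z_t)-G(Z_0)-\int_0^tw(\xi_s)\,ds
\]
is a martingale. For each $\theta>0$ there is $C_\theta$ such that $\E_\xi[\exp(\theta\sup_{s\le t}|X_s|)]\le C_\theta e^{C_\theta t}$.
\end{lemma}

\begin{proof}
Apply It\^o's formula. The $dL$ term vanishes because $1+G'(0)=0$. At most one molecule is at distance less than $\ell$ from the pore, so $G(Z_t)$ jumps only when such a molecule binds or dissociates. The last two terms of \eqref{eq:w} compensate these jumps. Hence $M^0$ is a local martingale whose continuous part has quadratic variation at most $t$, and whose jumps are bounded and occur at a bounded rate. It follows that $\exp(\pm\theta M^0_t-C_\theta t)$ are supermartingales for a suitable $C_\theta$. Both claims follow, using Doob's inequality.
\end{proof}

\begin{lemma}\label{l:prop}
Let $(X,\xi)$ be the ratchet and $(X',\xi')$ a truncation at level $n$, with $\xi_0=\xi'_0$ on $[0,n)$. If $n\ge C(1+t)$, then with probability at least $1-Ce^{-cn}$,
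\[
X_s=X'_s\quad\text{and}\quad\xi_s\cap[0,n/2]=\xi'_s\cap[0,n/2]\qquad\text{for all }s\le t.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:mom} we may assume that $|X|\le n/8$ on $[0,t]$. Let $\tau$ be the first time at which $\eta$ and $\eta'$ differ in $[-5n/8,\infty)$. It suffices to show that $\tau>t$, since $X=X'$ up to time $\tau$. Up to time $\tau\wedge t$, the initial data and the truncation create differences only in $(-\infty,-7n/8]$. Any other difference is created by a Poisson point within distance $2r$ of an earlier difference. So $\tau\le t$ requires a chain of $k=\lceil cn\rceil$ Poisson points in $[0,t]\times[-n,n]$, ordered in time, with spatial steps of at most $3r$. The expected number of such chains is at most $Cn(Ct)^k/k!$. This is exponentially small in $n$ once $n/(1+t)$ is large.
\end{proof}

\subsection{The reference ratchet}

The \emph{reference ratchet} is obtained by replacing $(\alpha,b,f)$ by $(\beta,0,p)$. We write $\Pr^0_\xi$ and $P^0_t$ for its law and semigroup. Let $B$ be its driving Brownian motion and $\vartheta_s=b(\xi_s)+(p-f)/2$. On the time interval $[0,t]$ we have $d\Pr_\xi=D_t\,d\Pr^0_\xi$, where
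\begin{equation}\label{eq:girs}
\log D_t=\int_0^t\vartheta_s\,dB_s-\frac12\int_0^t\vartheta_s^2\,ds+\sum_{(s,y)}\log\frac\alpha\beta(y,\xi_{s-})
-\gamma\int_0^t\!\!\int_0^r\big((\alpha-\beta)e^{-E}\big)(y,\xi_s)\,dy\,ds .
\end{equation}
The sum runs over the binding events up to time $t$ at distance $y<r$. These occur at a bounded rate. Hence $\log D_t$ has exponential moments of all orders, uniformly in $\xi$.

If all events at distance at least $n$ are suppressed, then \eqref{eq:girs} is Girsanov's theorem for a jump diffusion with bounded rates. As $D_t$ involves only the evolution near the pore, the identity passes to the limit $n\to\infty$ by Lemma~\ref{l:prop} and the moment bound.

\section{The gas of bound molecules}\label{sec:gibbs}

\subsection{The Gibbs measure}

Let $d\zeta=\sum_k dy_1\cdots dy_k/k!$ be the Lebesgue--Poisson measure on finite configurations. For a bounded interval $I\subset[0,\infty)$, the kernel $Q_I(\xi,\cdot)$ keeps $\xi\setminus I$ and replaces $\xi\cap I$ by a configuration $\zeta\subset I$ with law proportional to
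\[
z^{|\zeta|}\exp\Big(-\sum_{\{y,y'\}\subset\zeta}\phi(y-y')-\sum_{y\in\zeta}E(y,\xi\setminus I)\Big)\,d\zeta .
\]
The normalising constant lies in $[1,e^{C|I|}]$, and $Q_IQ_J=Q_I$ for $J\subset I$. Consequently:
\begin{equation}\label{eq:empty}
\text{given everything outside }J,\text{ the interval }J\text{ is empty with probability at least }e^{-C|J|}.
\end{equation}

\begin{lemma}\label{l:mix}
Let $\nu=Q_I(\xi,\cdot)$, and let $I_1,I_2\subset I$ be intervals at distance $d\ge2r$. The joint law under $\nu$ of the configurations in $I_1$ and $I_2$ has a density $k$ with respect to the product of its marginals, and $\|k-1\|_\infty\le Ce^{-cd}$.
\end{lemma}

\begin{proof}
Let $I_1$ lie to the left of $I_2$, and let $\mathcal A$ be an event determined by the configuration in $I_2$. Write $\psi_x$ for the conditional probability of $\mathcal A$ given the configuration to the left of $x$. Let $J=[x_0,x_0+r)$ end where $I_2$ begins. After integrating out $J$, the conditioning enters the numerator and the denominator of $\psi_{x_0}$ only through the normalising constant of $Q_J$. Hence $\sup\psi_{x_0}\le C\inf\psi_{x_0}\le C\nu(\mathcal A)$.

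For $x\le x_0$, the function $\psi_x$ depends only on the configuration in $[x-r,x)$. By \eqref{eq:empty}, this interval is empty with conditional probability at least $c$. So the oscillations satisfy $\osc\psi_{x-r}\le(1-c)\osc\psi_x$ whenever $[x-r,x)\subset I$. Iterating, the conditional probability of $\mathcal A$ given the configuration in $I_1$ differs from $\nu(\mathcal A)$ by at most $Ce^{-cd}\nu(\mathcal A)$. This is the claim.
\end{proof}

The same oscillation bound, with left and right exchanged, shows that on $[0,m)$ the laws $Q_{[0,n)}(\xi,\cdot)$ for different $\xi$ are within $Ce^{-c(n-m)}$ in total variation. By consistency they converge on every bounded interval to a probability measure $\mu$ on $\Omega$, which does not depend on $\xi$ and satisfies $\mu Q_I=\mu$. Property \eqref{eq:empty} and Lemma~\ref{l:mix} carry over to $\nu=\mu$, also for unbounded $I_2$. We write $Q_{[n,\infty)}$ for the conditional law under $\mu$ given $\xi\cap[0,n)$.

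\begin{lemma}\label{l:exp}
The pressure $p$ exists in $(0,\infty)$. Under $\mu$, the distance $Z$ is exponential with rate $p$ and independent of the shape $\xi-Z$. For hard rods, $pe^{p\ell}=z$.
\end{lemma}

\begin{proof}
Under $Q_{[0,n)}(\emptyset,\cdot)$, the event $\{Z\ge x\}$ has probability $\Xi_{n-x}/\Xi_n$. Given this event, $\xi-x$ has law $Q_{[0,n-x)}(\emptyset,\cdot)$. Letting $n\to\infty$, we find that under $\mu(\cdot\mid Z\ge x)$ the configuration $\xi-x$ has law $\mu$. As $0<\mu(Z\ge x)<1$ for $x>0$, it follows that $Z$ is exponential and independent of $\xi-Z$. Its rate is $\lim_n\log(\Xi_n/\Xi_{n-1})=p$. For hard rods and $x\le\ell$ we have $\mu(Z<x)=\int_0^xz\,\mu(Z\ge y+\ell)\,dy$, which gives $p=ze^{-p\ell}$.
\end{proof}

\subsection{Factorisation of the entropy}

We write $H(\rho|\nu)$ for relative entropy, and $H(\rho)=H(\rho|\mu)$. We repeatedly use the entropy inequality
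\begin{equation}\label{eq:entin}
\rho(F)\le H(\rho|\nu)+\log\nu(e^F).
\end{equation}
Let $\nu$ be $\mu$ or $Q_I(\xi,\cdot)$, and let $g$ be a probability density with respect to $\nu$ with $\nu(g\log g)<\infty$. The entropy of $g$ in an interval $J$, given the outside, is
\[
e_J(g)=\nu(g\log g)-\nu(Q_Jg\,\log Q_Jg).
\]
For $h\in(0,\ell]$ we call $I_i=[ih,(i+1)h)$, $i\ge0$, the \emph{cells}. A cell contains at most one molecule.

\begin{proposition}\label{p:fact}
There are $h\in(0,\ell]$, $d_0\in h\mathbb N$ and $C$ such that, for $\nu=\mu$ and all $n\in h\mathbb N$,
\[
\mu(g\log g)\le C\Big(e_{[n,\infty)}(g)+\sum_{I_i\subset[0,n+d_0)}e_{I_i}(g)\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: two blocks.} Let $\nu=Q_I(\xi,\cdot)$, or $\nu=\mu$ and $I=[0,\infty)$. Write $I=J\cup J'$ with intervals $J,J'$. Put $H=\nu(g\log g)$, $g_1=Q_{J'}g$ and $g_2=Q_Jg$. The functions $g_1$ and $g_2$ depend on the configurations in the disjoint sets $I\setminus J'$ and $I\setminus J$, respectively. By \eqref{eq:entin},
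\begin{equation}\label{eq:two}
e_J(g)+e_{J'}(g)=2H-\nu\big(g\log(g_1g_2)\big)\ge H-\log\nu(g_1g_2).
\end{equation}
Let $k$ be the density of the joint law of these two configurations with respect to the product of the marginals. Then $\nu(g_1g_2)-1$ is the integral of $(k-1)(g_1-1)(g_2-1)$ against the product. Hence
\begin{equation}\label{eq:cov}
\log\nu(g_1g_2)\le\|k-1\|_\infty\|g_1-1\|_1\|g_2-1\|_1 .
\end{equation}
Pinsker's inequality gives $\|g_i-1\|_1^2\le2H$. If the overlap $J\cap J'$ has length $d\ge2r$, Lemma~\ref{l:mix} therefore yields
\begin{equation}\label{eq:overlap}
(1-Ce^{-cd})H\le e_J(g)+e_{J'}(g).
\end{equation}

\emph{Step 2: removing one cell.} Let $I$ be a finite union of consecutive cells, $J$ its last cell and $J'=I\setminus J$. We claim that for small $h$, uniformly in $I$ and $\xi$,
\begin{equation}\label{eq:onecell}
H\le2\big(e_J(g)+e_{J'}(g)\big).
\end{equation}
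The conditional law of the cell $J$, given any configuration in $J'$, is at most $C$ times its conditional law given that $J'$ has no molecule within distance $r$ of $J$. The latter event has probability at least $c$ by \eqref{eq:empty}. So $k\le k_0$ for a constant $k_0\ge2$ which does not depend on $h$. If $H\ge2\log k_0$, then $\log\nu(g_1g_2)\le\log k_0\le H/2$ and we are done by \eqref{eq:two}.

Now let $H<2\log k_0$. Let $O$ be the event that $J$ is occupied, $q=\nu(O)\le Ch$ and $q'=\nu(g;O)$. By \eqref{eq:entin} with $F=1_O\log(1/q)$, we have $q'\le(H+\log2)/\log(1/q)$. So $q$ and $q'$ tend to $0$ uniformly as $h\to0$. The function $g_1$ is constant on $O^c$ and has mean $1$. Using the elementary inequality $3(x-1)^2\le(2x+4)(x\log x-x+1)$ and Cauchy--Schwarz, we obtain
\[
\|g_1-1\|_1\le2\nu(|g_1-1|;O)\le2\sqrt{(2q'+4q)H/3}.
\]
For small $h$, the right hand side of \eqref{eq:cov} is thus at most $H/2$. This proves \eqref{eq:onecell}. We fix such an $h$.

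\emph{Step 3: recursion.} Let $C_N$ be the smallest constant such that $H\le C_N\sum_{I_i\subset I}e_{I_i}(g)$ for all unions $I$ of at most $N$ consecutive cells, all $\xi$ and all $g$. Integrating over the boundary condition gives the same bound for $e_J(g)$ if $J$ is such a union inside a larger interval. By \eqref{eq:onecell}, $C_N\le2^N$.

Let $N$ be large, and let $I$ have more than $N$ but at most $3N/2$ cells. Put $m=\lfloor\sqrt N\rfloor$ and $s=\lfloor m/3\rfloor$. For $1\le j\le s$, let $J_j$ consist of the first $\lceil N/2\rceil+jm$ cells of $I$, and let $J'_j$ consist of all but the first $\lceil N/2\rceil+(j-1)m$ cells. Both have at most $N$ cells, and the overlaps $J_j\cap J'_j$ are disjoint intervals of length $mh$. Averaging \eqref{eq:overlap} over $j$ gives
\[
C_{\lfloor3N/2\rfloor}\le(1-Ce^{-cmh})^{-1}(1+1/s)\,C_N .
\]
Along the iteration $N\mapsto\lfloor3N/2\rfloor$ the product of these factors converges. Hence $\sup_NC_N<\infty$.

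Finally, apply \eqref{eq:overlap} with $\nu=\mu$, $J=[0,n+d_0)$, $J'=[n,\infty)$ and $d_0$ so large that the factor on the left is at least $1/2$.
\end{proof}

\section{The ratchet seen from the pore}\label{sec:steady}

\subsection{Entropy as a Lyapunov function}

For large $n\in h\mathbb N$ we use the following truncation. Events at distance at least $n+d_0$ are suppressed, and at rate $\lambda$ the configuration is resampled by $Q_{[n,\infty)}$. Its law can be described as follows. Let $N=(n+d_0)/h$. For $i<N$, define a Markov kernel $S_i$ which acts only on the cell $I_i$. It removes a molecule $y\in I_i$ with probability $\delta\beta(y,\xi\setminus y)/\lambda$. If the cell is empty, it inserts a molecule with sub-probability density $\gamma\alpha(y,\xi)e^{-E(y,\xi)}/\lambda$ on $I_i$. We take $\lambda$ so large that both probabilities are at most $1/2$. At the times of an independent Poisson clock of rate $(N+1)\lambda$, the truncated process jumps according to
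\begin{equation}\label{eq:S}
S=\frac1{N+1}\Big(Q_{[n,\infty)}+\sum_{i<N}S_i\Big).
\end{equation}
Between these times, the shape $\xi-Z$ is frozen and $Z$ is a reflected diffusion with drift $b-f/2$. We denote the semigroup of this frozen motion by $T_s$.

\begin{proposition}\label{p:lyap}
There are $c_*>0$ and $C_*<\infty$ such that for all distributions $\rho$ on $\Omega$ and all $t\ge0$,
\[
H(\rho P_t)\le e^{-c_*t}H(\rho)+C_*,\qquad H(\rho P^0_t)\le e^{-c_*t}H(\rho).
\]
If $\alpha=\beta$ and $(\gamma,\delta)$ is replaced by $(\kappa\gamma,\kappa\delta)$ with $\kappa\ge1$, these bounds hold with $\kappa c_*$ in place of $c_*$ and the same $C_*$.
\end{proposition}

\begin{proof}
We may assume that $\rho=g\mu$ has finite entropy. We first consider the truncation.

\emph{Motion.} By Lemma~\ref{l:exp}, $\mu$ is invariant for the frozen motion with drift $-p/2$. We compare the path laws of the two frozen motions by Girsanov's theorem and project to time $s$. This gives
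\begin{equation}\label{eq:motion}
H(\rho T_s)\le H(\rho)+A_1s,\qquad A_1=\tfrac12\|b+(p-f)/2\|_\infty^2 .
\end{equation}

\emph{Jumps.} From any state, $S_i$ leaves the cell empty with probability at least $c_0=\delta/(K\lambda)$. Fix the configuration outside $I_i$. Then $S_i$ is a mixture of the constant kernel $\delta_\emptyset$, with weight $c_0$, and another Markov kernel. By joint convexity and the data processing inequality, $S_i$ reduces the relative entropy of any two laws on the cell by a factor $1-c_0$. The chain rule now gives
\[
H(\rho S_i|\mu S_i)\le H(\rho)-c_0e_{I_i}(g).
\]
If $\alpha=\beta$ on $I_i$, then $S_i$ is reversible for $\mu$ and $\mu S_i=\mu$. This is the case for all but at most $r/h+1$ cells. For the remaining cells we have $\mu S_i\le C\mu$, since $\alpha\le K$ and the cell is empty with conditional probability at least $c$. For them, $H(\rho S_i)\le H(\rho S_i|\mu S_i)+\log C$. Finally, $H(\rho Q_{[n,\infty)})=H(\rho)-e_{[n,\infty)}(g)$. By convexity and Proposition~\ref{p:fact},
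\begin{equation}\label{eq:jump}
H(\rho S)\le\Big(1-\frac{c_1}{N+1}\Big)H(\rho)+\frac{A_2}{N+1},
\end{equation}
where $c_1\in(0,1)$ and $A_2$ do not depend on $n$, and $A_2=0$ if $\alpha=\beta$.

\emph{Conclusion.} Given the clock, \eqref{eq:motion} and \eqref{eq:jump} bound the entropy at time $t$ by a quantity $\bar H_t$. It starts from $H(\rho)$, grows at rate $A_1$, and undergoes the affine map in \eqref{eq:jump} at each ring. Thus
\[
\frac d{dt}\E[\bar H_t]=-c_1\lambda\,\E[\bar H_t]+A_1+\lambda A_2 .
\]
By convexity, the law of the truncated process at time $t$ has entropy at most
\[
e^{-c_1\lambda t}H(\rho)+\frac{A_1+\lambda A_2}{c_1\lambda}.
\]
By Lemma~\ref{l:prop}, this law converges to $\rho P_t$ as $n\to\infty$, in total variation on each bounded interval. Relative entropy is the supremum of the entropies of the restrictions to bounded intervals, so it is lower semicontinuous under this convergence. The first bound follows. For the reference ratchet, $A_1=A_2=0$. For the last claim, replace $\lambda$ by $\kappa\lambda$, which leaves $S$ unchanged.
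\end{proof}

In particular, $\mu P_t^0=\mu$. By \eqref{eq:girs}, $P_t$ therefore preserves absolute continuity with respect to $\mu$. We write $P_t^*g$ for the density of $(g\mu)P_t$.

\subsection{A spectral gap}

Let $\LL$ be the Banach space of complex functions $g$ on $(\Omega,\mu)$ for which
\[
\|g\|=\sup\{\mu(|g|F):F\ge0,\ \mu(e^F)\le e\}
\]
is finite. This is the Orlicz space $L\log L$. For a probability density $g$, the choices $F=1$ and $F=\log^+g$ together with \eqref{eq:entin} show that
\begin{equation}\label{eq:norm}
\max\{1,H(g\mu)\}\le\|g\|\le1+H(g\mu).
\end{equation}

\begin{proposition}\label{p:gap}
There is an invariant distribution $\pi=g_\pi\mu$ with $H(\pi)\le C_*$ such that
\[
\|P_t^*g-\mu(g)g_\pi\|\le Ce^{-ct}\|g\|\qquad\text{for all }g\in\LL,\ t\ge0 .
\]
\end{proposition}

\begin{proof}
Put $A=4(1+C_*)$. Proposition~\ref{p:lyap} and \eqref{eq:norm}, applied to $|g|/\|g\|_1$, give
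\begin{equation}\label{eq:LY}
\|P_t^*g\|\le e^{-c_*t}\|g\|+\tfrac A4\|g\|_1 .
\end{equation}
Choose $T$ with $Ae^{-c_*T}\le1/16$. Let $g$ be real with $\mu(g)=0$, normalised so that $\|g\|_1=2$. Then $g^+$ and $g^-$ are probability densities.

Suppose first that $\|g\|\le A\|g\|_1$. Then $H(g^\pm\mu)\le2A$. By Proposition~\ref{p:lyap} and Pinsker's inequality, both laws $(g^\pm\mu)P^0_T$ are within $1/4$ of $\mu$ in total variation. Hence, for $\mathcal A=\{P_T^*g^+\le P_T^*g^-\}$,
\[
\Pr^0_{g^+\mu}(\xi_T\in\mathcal A)+\Pr^0_{g^-\mu}(\xi_T\notin\mathcal A)\ge\tfrac12 .
\]
Let $m=\sup_\xi\E^0_\xi[D_T^{-1}]<\infty$. By Cauchy--Schwarz, $\Pr_\rho(\cdot)\ge\Pr^0_\rho(\cdot)^2/m$ for every initial law $\rho$ and all events up to time $T$. So
\[
\mu(P_T^*g^+\wedge P_T^*g^-)=\Pr_{g^+\mu}(\xi_T\in\mathcal A)+\Pr_{g^-\mu}(\xi_T\notin\mathcal A)\ge\varepsilon:=\frac1{8m}.
\]
That is, $\|P_T^*g\|_1\le(1-\varepsilon)\|g\|_1$. Consider the equivalent norm $\|g\|'=\|g\|_1+(2\varepsilon/A)\|g\|$. With \eqref{eq:LY} we obtain $\|P_T^*g\|'\le(1-\varepsilon/2)\|g\|'$.

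If instead $\|g\|>A\|g\|_1$, then \eqref{eq:LY} gives $\|P_T^*g\|\le\|g\|/2$. Since $\|P_T^*g\|_1\le\|g\|_1$ and $\|g\|'\le(1+2\varepsilon)\|g\|/A$, we get $\|P_T^*g\|'\le(1-\varepsilon/(1+2\varepsilon))\|g\|'$.

So $P_T^*$ is a strict contraction on real functions of mean zero. By \eqref{eq:LY}, the operators $P_t^*$ are uniformly bounded. Hence $\|P_t^*g\|\le Ce^{-ct}\|g\|$ for all $g\in\LL$ with $\mu(g)=0$. Applying this to $P_s^*1-1$ shows that $P_t^*1$ converges in $\LL$ to an invariant density $g_\pi$. The bound on $H(\pi)$ follows from Proposition~\ref{p:lyap} and lower semicontinuity.
\end{proof}

\subsection{Arbitrary initial configurations}

A deterministic configuration has infinite entropy. The next lemma replaces it by a law whose entropy is only polynomially large.

\begin{lemma}\label{l:smooth}
Let $\xi\in\Omega$, $t\ge2$ and $m\ge C(1+t)$. There is a distribution $\rho$ with $H(\rho)\le Cmt$ whose restriction to $[0,m]$ is within $Cme^{-ct}$, in total variation, of the law of $\xi_t\cap[0,m]$ under $\Pr_\xi$.
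\end{lemma}

\begin{proof}
Put $s=t-e^{-t}$. Let $\mathcal A$ be the event that all molecules initially in $[-3m,0]$ have dissociated by time $s$. Each of them dissociates at rate at least $\delta/K$, so $\Pr_\xi(\mathcal A^c)\le Cme^{-ct}$. Outside a further event of probability $Cme^{-ct}$, we have $|X|\le m$ on $[0,t]$ and there is no Poisson point in $[s,t]\times[-3m,3m]$. Then
\[
\xi_t\cap[0,m]=(X'-\eta_s)\cap[0,m],
\]
where $X'$ is the position at time $t$ of the diffusion started from $X_s$ at time $s$ among the frozen molecules $\eta_s$.

Condition on the past up to time $s$. By Girsanov's theorem and Pinsker's inequality, removing the drift changes the law of $X'$ by at most $Ce^{-t/2}$ in total variation. Without drift, $X'$ has a density $q\le e^{t/2}$ supported in $[R_s,\infty)$. So the law of $\xi_t\cap[0,m]$ is within $Cme^{-ct}$ of the sub-probability measure
\[
\rho'(F)=\E_\xi\Big[1_{\mathcal A}\int_{-m}^mq(x)F\big((x-\eta_s)\cap[0,m]\big)\,dx\Big].
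\]
On $\mathcal A$, each molecule of $\eta_s\cap[x-m,x]$ sits at the position of a point of $\NN^+$ from before time $s$. These positions form a Poisson process of intensity $\lambda s$. Summing over all its finite subsets, we find for $F\ge0$
\[
\rho'(F)\le2me^{t/2}\int_{\zeta\subset[0,m],\,\zeta\in\Omega}(\lambda t)^{|\zeta|}F(\zeta)\,d\zeta .
\]
Here $|\zeta|\le m/\ell+1$. On the other hand, $(m,m+r]$ is empty with $\mu$-probability at least $c$, and $\phi$ is bounded outside the hard core. So the restriction of $\mu$ to $[0,m]$ has density at least $e^{-Cm}$ with respect to $d\zeta$ on $\Omega$. Therefore $\rho'\le e^{Cmt}\mu$ on $[0,m]$. Add the missing mass as a multiple of $\mu$, and extend beyond $m$ by the conditional law under $\mu$. The resulting $\rho$ has density at most $1+e^{Cmt}$.
\end{proof}

\section{Proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T3}}\label{sec:proof}

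\subsection{Proof of Theorem~\ref{T1}}

Let $F$ be as in the theorem, $t\ge2$ and $m=2n+C(1+t)$. By Lemma~\ref{l:prop}, the values of $P_tF$ at two configurations which agree on $[0,m]$ differ by at most $Ce^{-cm}$. With $\rho$ from Lemma~\ref{l:smooth}, we get
\[
|P_{2t}F(\xi)-\rho(P_tF)|\le Cme^{-ct}.
\]
By Proposition~\ref{p:gap} and \eqref{eq:norm}, $|\rho(P_tF)-\pi(F)|\le Cmt\,e^{-ct}$. After decreasing $c$, this proves \eqref{eq:erg}, and hence the uniqueness of $\pi$.

With $w$ from \eqref{eq:w}, set
\[
v=\pi(w),\qquad V(\xi)=G(Z(\xi))+\int_0^\infty\big(P_tw(\xi)-v\big)\,dt .
\]
The function $V$ is bounded by \eqref{eq:erg}. By Lemma~\ref{l:mom} and the Markov property,
\begin{equation}\label{eq:mart}
M_t=X_t-vt+V(\xi_t)-V(\xi_0)
\end{equation}
is a martingale under every $\Pr_\xi$. Again by Lemma~\ref{l:mom}, the variables $\sup_{k\le t\le k+1}|M_t-M_k|$ have uniformly bounded exponential moments. The strong law for martingales and the Borel--Cantelli lemma give $M_t/t\to0$. Thus $X_t/t\to v$ almost surely.\qed

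\subsection{Proof of Theorem~\ref{T2}}

\emph{Central Limit Theorem.} Let $\Sigma(\xi)=\E_\xi[M_1^2]$ and $\sigma^2=\pi(\Sigma)$. By \eqref{eq:erg} and Lemma~\ref{l:prop}, $V$ is a uniform limit of bounded functions which depend on bounded intervals only. By Lemmas~\ref{l:mom} and \ref{l:prop}, so is $\Sigma$. Hence $\|P_t\Sigma-\sigma^2\|_\infty\to0$ by \eqref{eq:erg}, and
\[
\frac1k\sum_{j<k}\Sigma(\xi_j)\to\sigma^2\quad\text{in }L^2(\Pr_\xi).
\]
The summands are the conditional variances of the increments of $(M_k)_{k\ge0}$. The exponential moments give Lindeberg's condition and control the oscillation between integer times. The martingale invariance principle \citep[Chapter 4]{HaH} and \eqref{eq:mart} now give the asserted convergence. They are valid with $\sigma>0$: otherwise $M_1=0$ almost surely under $\Pr_\pi$, so that $X_1$ would be bounded, in contradiction to $X_1\ge B_1-C$. The same computation shows, for every initial law, that
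\begin{equation}\label{eq:cum}
\E[X_k]/k\to v,\qquad\Var[X_k]/k\to\sigma^2 .
\end{equation}

\emph{Analyticity.} The reference ratchet does not depend on $f$. For a complex functional $W$ of its path up to time $1$, put $[W]=\sup_\xi\E^0_\xi[|W|^2]^{1/2}$. Let $\KK_Wg$ be the $\mu$-density of the measure
\[
\mathcal A\mapsto\int g(\xi)\,\E^0_\xi[W;\xi_1\in\mathcal A]\,\mu(d\xi).
\]
We claim that
\begin{equation}\label{eq:KW}
\|\KK_Wg\|\le2[W]\,\|g\| .
\end{equation}
Let $F\ge0$ with $\mu(e^F)\le e$, and put $\hat F=(P_1^0[(F\vee1)^2])^{1/2}$. By Cauchy--Schwarz, $\mu(|\KK_Wg|F)\le[W]\mu(|g|\hat F)$. The function $x\mapsto e^{\sqrt x}$ is convex on $[1,\infty)$ and $\mu P^0_1=\mu$. So Jensen's inequality gives $\mu(e^{\hat F})\le\mu(e^{F\vee1})\le2e$. Thus $\mu(e^{\hat F/2})\le e$ and $\mu(|g|\hat F)\le2\|g\|$, which proves \eqref{eq:KW}.

Take $W=e^{\theta X_1}D_1$. By \eqref{eq:girs}, it has the form $\exp(Y_0+\theta X_1+fY_1-f^2/8)$. Here $Y_0,Y_1$ do not depend on $(\theta,f)$, and $Y_0,Y_1,X_1$ have exponential moments of all orders under $\Pr^0_\xi$, uniformly in $\xi$. The power series of $W$ in $(\theta,f)\in\mathbb C^2$ therefore converges in the norm $[\,\cdot\,]$. By \eqref{eq:KW}, $\KK(\theta,f):=\KK_W$ is an entire family of bounded operators on $\LL$.

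For real $f$ and a probability density $g\in\LL$, the Markov property gives $\E_{g\mu}[e^{\theta X_k}]=\mu(\KK(\theta,f)^kg)$. Moreover $\KK(0,f)=P_1^*$. By Proposition~\ref{p:gap}, this operator has the simple eigenvalue $1$, and the rest of its spectrum lies in a disc of radius less than $1$. Such an eigenvalue and its spectral projection depend analytically on the operator \citep[Chapter VII]{Kato}. So for each $f_0\in\R$ there is an analytic function $\Lambda$ near $(0,f_0)$ such that
\begin{equation}\label{eq:Lambda}
\frac1k\log\E_{g\mu}[e^{\theta X_k}]\to\Lambda(\theta,f),
\end{equation}
uniformly for small complex $\theta$ and real $f$ near $f_0$. The derivatives in $\theta$ converge as well. By \eqref{eq:cum}, $v(f)=\partial_\theta\Lambda(0,f)$ and $\sigma^2(f)=\partial^2_\theta\Lambda(0,f)$. Both are therefore analytic.

\emph{Sign of the speed.} By \eqref{eq:sde}, $v\ge-\|b\|_\infty-f/2$, which is positive for sufficiently negative $f$. For large $f$ we show that $w<0$ on $\Omega$. Choose $x_1\in(\ell/4,\ell)$ with $G''\le\delta G/K$ on $[0,x_1]$. If $Z\le x_1$, the integral in \eqref{eq:w} vanishes because of the hard core. Then $w\le-\delta G(x_1)/(2K)$ for $f\ge2\|b\|_\infty$. If $Z>x_1$, then $1+G'(Z)\ge c$ and $w\le C-cf$. So $v=\pi(w)<0$ for large $f$. The zeros of the analytic function $v$ thus form a non-empty bounded set without accumulation points.\qed

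\subsection{Proof of Theorem~\ref{T3}}

Put $U(\xi)=\sum_{y\in\xi}u(y)$, and let $\mu_u$ be the probability measure proportional to $e^{-U}\mu$. Its density is bounded, so \eqref{eq:Lambda} applies to it. We work with the truncation from Section~\ref{sec:steady}. By \eqref{eq:db}, each $S_i$ is reversible for $\mu_u$. So is $Q_{[n,\infty)}$, since $U$ depends only on $\xi\cap[0,r)$. Hence the kernel $S$ in \eqref{eq:S} is a self-adjoint contraction on $L^2(\mu_u)$.

Between jumps, $X$ and $Z$ have the same increments. Let $T_s^\theta F(\xi)$ be the expectation of $e^{\theta(Z_s-Z_0)}F(\xi_s)$ under the frozen motion. Given the clock times $t_1<\dots<t_k$ in $[0,t]$, the expectation of $e^{\theta X_t}$ for the truncation started from $\mu_u$ equals
\begin{equation}\label{eq:prod}
\mu_u\big(T^\theta_{t_1}S\,T^\theta_{t_2-t_1}S\cdots S\,T^\theta_{t-t_k}1\big).
\end{equation}
Fix the shape $\xi-Z$ and regard $U$ as a function of $x=Z$. By Lemma~\ref{l:exp}, the conditional law of $Z$ under $\mu_u$ is proportional to $e^{-px-U(x)}dx$. The frozen motion has drift $-(f+U'(x))/2$, so it is symmetric with respect to $e^{-fx-U(x)}dx$.

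\emph{Proof of (a) and (b).} The ratio of these two measures is $e^{(f-p)x}$. It follows that the positive kernels $T_s^\theta$ and $T_s^{f-p-\theta}$ are adjoint with respect to $\mu_u$. Take adjoints in \eqref{eq:prod} and use that the Poisson clock is invariant under time reversal. Then let $n\to\infty$, which is justified by Lemmas~\ref{l:mom} and \ref{l:prop}. We obtain
\begin{equation}\label{eq:GC}
\E_{\mu_u}[e^{\theta X_t}]=\E_{\mu_u}[e^{(f-p-\theta)X_t}]\qquad\text{for all }\theta\in\R .
\end{equation}
The convex function $\theta\mapsto\log\E_{\mu_u}[e^{\theta X_t}]$ thus vanishes at $0$ and at $f-p$, and is non-positive in between. By \eqref{eq:Lambda},
\[
\Lambda(\theta,f)=v\theta+\tfrac12\sigma^2\theta^2+O(|\theta|^3)\le0
\]
for all small $\theta$ with the sign of $f-p$. Since $\sigma^2>0$, the speed is non-zero and has the sign of $p-f$ whenever $f\ne p$. By continuity, $v(p)=0$. This proves (a).

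For $f$ near $p$, \eqref{eq:GC} gives $\Lambda(f-p,f)=0$. Expanding in the first argument and dividing by $f-p$ yields $v(f)=-\tfrac12\sigma^2(f)(f-p)+O(|f-p|^2)$. This is (b).

\emph{Proof of (c).} We indicate the load by a superscript. For $f=p$, we bound $T_s^\theta$ by the method of \citet{Davies}. Fix the shape, and take norms and integrals with respect to $e^{-px-U(x)}dx$. Let $\psi(x)=\theta(x\wedge j)$ and $F_s=e^{-\psi}T_s(e^\psi F)$. Then
\[
\frac d{ds}\|F_s\|_2^2=-\int(e^\psi F_s)'(e^{-\psi}F_s)'=-\int\big((F_s')^2-(\psi')^2F_s^2\big)\le\theta^2\|F_s\|_2^2 .
\]
Letting $j\to\infty$ and using Fatou's lemma shows that $T_s^\theta$ has norm at most $e^{\theta^2s/2}$ on $L^2(\mu_u)$. We insert this into \eqref{eq:prod} and let $n\to\infty$, to find
\begin{equation}\label{eq:subg}
\E^p_{\mu_u}[e^{\theta X_t}]\le e^{\theta^2t/2}.
\end{equation}
Changing the load from $p$ to $f$ adds the constant drift $a=(p-f)/2$. On $[0,t]$, the relative entropy of $\Pr^f_{\mu_u}$ with respect to $\Pr^p_{\mu_u}$ is therefore $a^2t/2$. By \eqref{eq:entin} and \eqref{eq:subg},
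\[
\theta\,\E^f_{\mu_u}[X_t]\le(a^2+\theta^2)t/2 .
\]
Divide by $t$, let $t\to\infty$ and take $\theta=\pm a$. This gives $|v(f)|\le|a|$ for $a\neq0$. The case $a=0$ is contained in (a).

\emph{Proof of (d).} Now $b=0$ and $\alpha=\beta$, so the ratchet with load $p$ is the reference ratchet. Neither $\mu$ nor $p$ depends on $\kappa$, and in what follows the constants do not either. Put $Y=L_1-p/2$. Under $\Pr^0_\mu$ we have $Y=X_1-B_1$. So \eqref{eq:subg} and Cauchy--Schwarz give
\begin{equation}\label{eq:Yexp}
\E^0_\mu[e^{\theta Y}]\le e^{2\theta^2}\qquad\text{for all }\theta\in\R .
\end{equation}
We claim that $Y\to0$ in $L^1(\Pr^0_\mu)$ as $\kappa\to\infty$. Let $\varepsilon=\kappa^{-2/3}$, $G_\varepsilon(x)=\varepsilon G(x/\varepsilon)$ and $w_\varepsilon=(G_\varepsilon''-pG_\varepsilon'-p)/2$. It\^o's formula gives
\begin{equation}\label{eq:Ydec}
Y=G_\varepsilon(Z_0)-G_\varepsilon(Z_1)+\int_0^1G_\varepsilon'(Z_s)\,dB_s+\sum_{s\le1}\big(G_\varepsilon(Z_s)-G_\varepsilon(Z_{s-})\big)+\int_0^1w_\varepsilon(Z_s)\,ds .
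\end{equation}
Under $\Pr^0_\mu$, each $Z_s$ is exponential with rate $p$. The first two terms are $O(\varepsilon)$, and the stochastic integral has variance $O(\varepsilon)$. The jumps have size $O(\varepsilon)$. They occur only when a molecule binds or dissociates within distance $\varepsilon\ell$ of the pore, which happens at mean rate $O(\kappa\varepsilon)$. Their sum is thus $O(\kappa\varepsilon^2)$ in $L^1$.

For the last term, integration by parts gives $\mu(w_\varepsilon(Z))=0$, and we have $\mu(w_\varepsilon(Z)^2)\le C/\varepsilon$. Apply the second bound of Proposition~\ref{p:lyap} to the densities $1+sF$, with $F$ bounded and of mean zero, and let $s\to0$. This shows that $\|(P^0_t)^*F\|_2\le e^{-\kappa c_*t/2}\|F\|_2$. Hence the last term of \eqref{eq:Ydec} has variance at most $C/(\kappa\varepsilon)$. Since $\kappa\varepsilon^2=(\kappa\varepsilon)^{-1}=\kappa^{-1/3}$, the claim follows. Together with \eqref{eq:Yexp}, it shows that $\E^0_\mu[e^{\theta|Y|}]\to1$ for every $\theta>0$.

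Let $\pi_\kappa$ be the steady state at load $f$. By \eqref{eq:mart} and \eqref{eq:sde},
\[
v_\kappa(f)=\E^f_{\pi_\kappa}[X_1]=a+\E^f_{\pi_\kappa}[Y].
\]
On $[0,1]$, the relative entropy of $\Pr^f_{\pi_\kappa}$ with respect to $\Pr^0_\mu$ is $H(\pi_\kappa)+a^2/2$. By Propositions~\ref{p:lyap} and \ref{p:gap}, this is at most $C_*+a^2/2$, uniformly in $\kappa\ge1$. Now \eqref{eq:entin} yields
\[
\limsup_{\kappa\to\infty}|v_\kappa(f)-a|\le\frac{C_*+a^2/2}{\theta}\qquad\text{for every }\theta>0 .
\]
Letting $\theta\to\infty$ completes the proof.\qed

\end{document}
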